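\documentclass[12pt]{article}
\title{Counting mod $n$ without a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

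\begin{document}
\maketitle

\begin{abstract}
  Johnson proved that the size mod $n$ of a definable set over a finite
  field is a uniformly definable function of the parameters, once the
  Frobenius is named.  As a consequence, every pseudofinite field carries
  a definable $\hat{\Zz}$-valued strong Euler characteristic.  We give a
  short proof of these theorems.  To count points on a curve, we divide
  the class of the diagonal by $n$ on a finite cover, and then apply
  Tsen's theorem and Hilbert's Theorem~90.  No trace formula is used, and
  the same argument applies whether or not the characteristic divides $n$.
\end{abstract}

\section{Introduction}
\subsection{Euler characteristics}
We follow the terminology of \cite{krajicek, ks, johnson}.  An \emph{Euler
characteristic} on a structure $M$ assigns to each definable set $X$ an
element $\chi(X)$ of a fixed ring.  It must be invariant under definable
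bijections, additive on disjoint unions, multiplicative on products, and
equal to $1$ on singletons.  It is \emph{strong} if $\chi(X) = r\chi(Y)$
whenever some definable map $X \to Y$ has all fibers of Euler
characteristic $r$.

For $\chi$ with values in $\hat{\Zz} = \varprojlim \Zz/n\Zz$, write
$\chi_n$ for the reduction mod $n$.  As in \cite{johnson}, we call $\chi$
\emph{strong} if each $\chi_n$ is strong.  We call it \emph{definable over
$B$} if the set
\[ \{b : \chi_n(\phi(M;b)) = r\} \]
is $B$-definable for each formula $\phi(x;y)$, each $n$, and each
$r \in \Zz/n\Zz$.

The basic example is \emph{nonstandard counting}.  A definable set in an
ultraproduct of finite structures is an ultraproduct of finite sets $X_i$,
and one takes the ultralimit of $|X_i|$ in $\hat{\Zz}$.  This is always a
strong Euler characteristic.  The difficulty lies in its definability.

\subsection{Main results for pseudofinite fields}
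A field is \emph{pseudofinite} if it is perfect, has absolute Galois group
$\hat{\Zz}$, and has a rational point on every geometrically integral
variety.  We will reprove the following.

\begin{theorem}[{\cite[Theorem 1.1]{johnson}}]\label{thm-fields}
  \hfill
  \begin{enumerate}
  \item On any ultraproduct of finite fields, nonstandard counting is
    definable over $\acl^{eq}(\emptyset)$.
  \item On any pseudofinite field, some $\hat{\Zz}$-valued strong Euler
    characteristic is definable over $\acl^{eq}(\emptyset)$.
  \end{enumerate}
\end{theorem}

\subsection{Main results for periodic fields}
The parameters disappear when a generator of the Galois group is named.  A
\emph{periodic field} is a field with an automorphism $\sigma$ whose orbits
are all finite.  It is treated as a structure with sorts $K_1, K_2,
\ldots$, where $K_m$ is the fixed field of $\sigma^m$.  The language has
the ring operations and $\sigma$ on each sort, and the inclusions $K_d \to
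K_m$ for $d \mid m$.  The \emph{Frobenius periodic fields} are the
structures $\Fr^q = (\Ff_q^{alg}, a \mapsto a^q)$.  Their sorts are finite,
so their definable sets can be counted.  Let $T$ be their common theory.

\begin{theorem}[{\cite[Theorem 1.4]{johnson}}]\label{thm-main}
  Each model of $T$ carries a $\hat{\Zz}$-valued strong Euler
  characteristic $\chi$, in such a way that
  \begin{itemize}
  \item $\chi$ is definable without parameters, by formulas that do not
    depend on the model;
  \item on $\Fr^q$ we have $\chi(X) = |X|$;
  \item on ultraproducts of the $\Fr^q$, $\chi$ is nonstandard counting.
  \end{itemize}
  The models of $T$ include all existentially closed periodic fields.
\end{theorem}

\subsection{The method}
The essential case is that of a curve $C$ over $\Ff_q$.  The integer
$|C(\Ff_q)| - q - 1$ is the degree, on the graph of Frobenius, of the
diagonal of $C \times C$ minus two fibers.  After we replace the first
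factor by a finite cover with group $G$, this divisor becomes equivalent to
$nE$ for some $E$.  The graph lifts to a curve $\gamma$, and
\[ |G| \cdot (|C(\Ff_q)| - q - 1) = n \deg \gamma^* E. \]
So we need only know $\deg \gamma^*E$ modulo $|G|$.  Since $G$ acts freely,
this residue can be read off from the way $G$ moves $E$.  That information
is a finite list of algebraic identities in which $q$ does not appear.

\subsection{Related work}
Kraj\'i\v{c}ek \cite{krajicek} studied counting mod $n$ in pseudofinite
fields, and showed that it need not be definable without parameters.  The
only proof of Theorems~\ref{thm-fields} and \ref{thm-main} known to us is
Johnson's.  It starts from Weil's formula for $|C(\Ff_q)|$ in terms of the
Tate modules of the Jacobian.  Powers of the characteristic require a
separate analysis, with finite group schemes and $p$-adic estimates
\cite[\S 2.1]{johnson}.  The resulting congruences, Jacobians included, must
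then be written as first-order axioms so that Beth's theorem applies
\cite[\S\S 4.1, 5]{johnson}.  None of these steps occurs below.  A second
route, attributed in \cite{johnson} to Hrushovski, would use $\ell$-adic
cohomology for $n$ prime to the characteristic; compare \cite{serre-nx}.
We do not use that theory either.  We do use Jacobians, once, to divide a
divisor class by $n$.

Several ingredients are borrowed.  Counting points by intersecting with the
diagonal goes back to Weil.  The reduction to curves in
\S\S\ref{sec-line}--\ref{sec-uniform} follows \cite[\S 4.2]{johnson}, and
the device of counting on fiber powers already appears in Kiefe
\cite{kiefe}.  The results of \S\ref{sec-periodic} are known
(\cite{hrushovski}, \cite[\S 3]{johnson}); we include proofs, and that of
Lemma~\ref{ec} is the usual one.  The cocycle arguments of
\S\ref{sec-degrees} are of a classical kind, familiar from Mumford's theta
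groups \cite[\S 23]{mumford}.  Goldstein, Guralnick and Joyner \cite{ggj}
use Tsen's theorem to study invariant divisor classes and their degrees,
and \cite[Proposition 7.1]{deopurkar} is close to Lemma~\ref{tsen}.  Our
contribution is to apply such arguments to the graph of Frobenius in place
of a trace formula.

We do not revisit the results of \cite{johnson} on decidability or on
mock-finite fields.

\subsection{Notation}
Curves are smooth, projective, and geometrically irreducible.  Linear
equivalence is written $\sim$.  Let $X$ be a projective variety, or a
morphism of such, over an algebraically closed field $k$.  For an
automorphism $\tau$ of $k$, we obtain $X^\tau$ by applying $\tau$ to all
coefficients.  If $e$ is $1$ or a power of the positive characteristic, we
write $X^{(e)}$ for the twist by $a \mapsto a^e$.  Raising coordinates to
the $e$th power gives a morphism $F_e : X \to X^{(e)}$, bijective on
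$k$-points.  For any morphism $f$ we have $F_e \circ f = f^{(e)} \circ F_e$.

A group acting on a variety acts on functions and divisors by $gu =
(g^{-1})^*u$.  For a family $u = (u_g)_{g \in G}$ of nonzero functions, put
\[ (\partial u)_{g,g'} = u_g \cdot g(u_{g'}) / u_{gg'}. \]
The same notation is used additively for divisors.

\section{Divisors on curves}\label{sec-curves}
Throughout this section, $k$ is an algebraically closed field, $C$ is a
curve over $k$, and $o \in C(k)$.  For a curve $Y$, let $\pr : Y \times C
\to C$ be the second projection.

\begin{fact}[{\cite[\S 1]{milne}, \cite[\S 6]{mumford}}]\label{jacobian}
  There is an abelian variety $J$ with the following property.  For each
  curve $Y$, the group of morphisms $Y \to J$ is isomorphic, naturally in
  $Y$, to the group of divisor classes on $Y \times C$ that have degree $0$
  on each $\{y\} \times C$ and are trivial on $Y \times \{o\}$.  Constant
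  morphisms correspond to classes pulled back along $\pr$.  For $n \ge 1$,
  multiplication by $n$ on $J$ is surjective with finite kernel.
\end{fact}

A finite group acts \emph{freely} on a curve if no element other than the
identity fixes a $k$-point.

\begin{fact}\label{vanishing}
  If a finite group $G$ acts freely on a curve $Z$, then
  \[ H^1(G, k(Z)^\times) = 0, \qquad H^2(G, k(Z)^\times) = 0, \qquad
     H^1(G, \Div Z) = 0. \]
\end{fact}
The first equation is Hilbert's Theorem~90, and the second is Tsen's
theorem for the function field $k(Z)^G$ \cite[Chapter X]{serre-lf}.  The
third holds because $\Div Z$ is a free $\Zz[G]$-module.

\subsection{Dividing the diagonal}
Let $\Delta \subseteq C \times C$ be the diagonal, and put
\[ \Theta = \Delta - (\{o\} \times C) - (C \times \{o\}). \]

\begin{lemma}\label{divide}
  For each $n \ge 1$, there are a curve $Y$, a nonconstant morphism $\rho :
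  Y \to C$, and a divisor $E$ on $Y \times C$ such that
  \begin{enumerate}
  \item\label{d1} $k(Y)/k(C)$ is normal, and its automorphism group $G$
    acts freely on $Y$;
  \item\label{d2} $nE \sim (\rho \times \id)^*\Theta$;
  \item\label{d3} for each $g \in G$ there is a divisor $D_g$ on $C$ with
    $gE - E \sim \pr^*D_g$.
  \end{enumerate}
\end{lemma}
The morphism $\rho$ is allowed to be inseparable.
\begin{proof}
  By Fact~\ref{jacobian}, $\Theta$ corresponds to a morphism $\iota : C \to
  J$, which we view as a point of $J(k(C))$.  Choose $j \in J(k(C)^{alg})$
  with $nj = \iota$.  Let $\rho : Y \to C$ be the cover with function field
  $k(C)(j)$.  Then $j$ is a morphism $Y \to J$ with $nj = \iota \circ
  \rho$.  Any divisor $E$ in the corresponding class satisfies (\ref{d2}).

  Each conjugate of $j$ over $k(C)$ has the form $j + t$ with $nt = 0$.
  Since the kernel of $n$ is finite, $t \in J(k)$.  So $k(C)(j)$ is normal
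  over $k(C)$, and for $g \in G$ we have $j \circ g = j + t_g$ with $t_g$
  constant.  This gives (\ref{d3}).  If $g$ fixes a point of $Y$, then $t_g
  = 0$.  Then $g$ fixes $j$, and hence $g = 1$.
\end{proof}

\subsection{Degrees modulo the order of a group}\label{sec-degrees}
Let a finite group $G$ act freely on curves $Y$ and $Z$, and trivially on
$C$.  Let $\pi : Z \to C$ be a nonconstant $G$-invariant morphism.

\begin{definition}
  A divisor $A$ on $Z$ \emph{matches} a divisor $E$ on $Y \times C$ if
  there are divisors $D_g$ on $C$ and functions $h_g \in k(Y \times
  C)^\times$, $u_g \in k(Z)^\times$, $c_{g,g'} \in k(C)^\times$, for $g, g'
  \in G$, such that
  \begin{align}
    gE - E &= \pr^*D_g + \dv h_g, & \partial h &= \pr^*c, \label{match-E}\\
    gA - A &= \pi^*D_g + \dv u_g, & \partial u &= \pi^*c. \label{match-A}
  \end{align}
\end{definition}

\begin{lemma}\label{tsen}
  If $E$ satisfies condition (\ref{d3}) of Lemma~\ref{divide}, then some
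  divisor $A$ on $Z$ matches $E$.
\end{lemma}
\begin{proof}
  Choose $h_g$ satisfying the first equation of (\ref{match-E}).  Applying
  $\partial$ gives $\dv \partial h = -\pr^* \partial D$.  So the functions
  $(\partial h)_{g,g'}$ have no zeros or poles on the generic fiber of
  $\pr$.  That fiber is a curve over $k(C)$, so they lie in $k(C)^\times$.
  Thus $\partial h = \pr^*c$ for a 2-cocycle $c$ with $\dv c = -\partial D$.

  As $H^2(G,k(Z)^\times) = 0$, we can write $\pi^*c = \partial u$.  Then
  $\partial(\pi^*D + \dv u) = 0$.  As $H^1(G,\Div Z) = 0$, there is a
  divisor $A$ with $\pi^*D_g + \dv u_g = gA - A$ for all $g$.
\end{proof}

\begin{lemma}\label{ninety}
  Suppose $A$ matches $E$.  Let $f : Z \to Y$ be a $G$-equivariant
  morphism, and let $\gamma = (f,\pi) : Z \to Y \times C$.  If $\gamma(Z)$
  is not contained in the support of $E$, then
  \[ \deg \gamma^*E \equiv \deg A \pmod{|G|}. \]
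\end{lemma}
\begin{proof}
  The image $\gamma(Z)$ is $G$-stable and surjects onto $C$, so it is not
  contained in the support of any $gE$ or $\pr^*D_g$.  Hence each $h_g$ is
  a unit at its generic point.  We may therefore pull (\ref{match-E}) back
  along $\gamma$ and compare with (\ref{match-A}).  With $B = \gamma^*E -
  A$ and $v_g = \gamma^*h_g/u_g$, the result is
  \[ gB - B = \dv v_g, \qquad \partial v = 1. \]
  By Hilbert~90, $v_g = gw/w$ for some $w \in k(Z)^\times$.  So $B - \dv w$
  is $G$-invariant.  All orbits in $Z(k)$ have size $|G|$, and therefore
  $|G|$ divides $\deg(B - \dv w) = \deg B$.
\end{proof}

Note that $A$ is chosen before $f$.  In the application, $f$ will be a
Frobenius morphism of very large degree.

\section{Review of periodic fields}\label{sec-periodic}
We take two classical results about pure fields as given.

\begin{fact}[Ax \cite{ax}]\label{ax}
  The pseudofinite fields are the infinite models of the theory of finite
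  fields.
\end{fact}

\begin{fact}[Kiefe \cite{kiefe}]\label{kiefe}
  Modulo the theory of pseudofinite fields, each ring formula $\phi(x)$ is
  a boolean combination of formulas $\exists t\, (f(x,t) = 0)$, where $t$
  is a single variable and $f \in \Zz[x,t]$.
\end{fact}

\subsection{Coordinates}
An \emph{$m$-code} in a field $K$ is a tuple consisting of structure
constants that make $K^m$ a field extension of $K$, together with the
matrix of a $K$-automorphism of order $m$.  Being an $m$-code is expressed
by a ring formula.

Let $\phi(y)$ be a formula of periodic fields.  Choose $m$ so that $\phi$
involves only sorts $K_d$ with $d \mid m$.  Regard these as definable
subsets of $(K_m,\sigma)$, and write elements of $K_m$ in coordinates.
This turns $\phi$ into a ring formula $\phi^\flat$ such that, in any
periodic field $M$ with $[K_m : K_1] = m$,
\begin{equation}\label{flat}
  M \models \phi(b) \iff K_1 \models \phi^\flat(b^\flat,c).
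\end{equation}
Here $c$ is the code of $(K_m,\sigma)$ in any basis over $K_1$, and
$b^\flat$ lists the coordinates of $b$ in that basis.  Entries of $b$ of
sort $K_1$ are left unchanged.

\subsection{Models of $T$}
\begin{lemma}\label{models}
  If $M \models T$, then $M = (K^{alg},\sigma)$, where $K = K_1$ is finite
  or pseudofinite and $\sigma$ topologically generates $\Gal(K)$.
  Conversely, if $K$ is pseudofinite and $\sigma$ topologically generates
  $\Gal(K)$, then $(K^{alg},\sigma) \models T$.
\end{lemma}
\begin{proof}
  If $M \models T$, then $K$ is finite or pseudofinite by Fact~\ref{ax}.
  Its unique extension of degree $m$ is $K_m$, and the first claim follows.

  For the converse, we first embed $M = (K^{alg},\sigma)$ in a model of
  $T$.  By compactness, it is enough to show that an existential sentence
  $\theta$ true in $M$ is true in some $\Fr^q$.  For suitable $m$, the
  field $K$ has an $m$-code satisfying $\theta^\flat$.  By Fact~\ref{ax},
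  so does some finite field.  Hence $\theta$ holds in $(L,\tau)$ for some
  finite field $L$ with automorphism $\tau$.  Now $\tau$ is $a \mapsto a^q$
  for some power $q > 1$ of the characteristic.  So $(L,\tau)$ embeds in
  $\Fr^q$, and $\Fr^q \models \theta$.

  Thus $M \subseteq M' \models T$.  The first sort $K'$ of $M'$ is
  infinite, hence pseudofinite.  An element of $K'$ algebraic over $K$ lies
  in $K^{alg}$ and is fixed by $\sigma$, so it lies in $K$.  By
  Fact~\ref{kiefe}, $K \preceq K'$.  Moreover $K'$ is linearly disjoint
  from the Galois extension $K_m/K$.  So a basis of $K_m/K$ is also a basis
  of $K'_m/K'$, with the same code.  By (\ref{flat}), $M \preceq M'$.
\end{proof}

\begin{lemma}\label{ec}
  Every existentially closed periodic field $(k,\sigma)$ is a model of $T$.
\end{lemma}
\begin{proof}
  Let $K$ be the fixed field, over which $k$ is algebraic.  We apply
  existential closedness to three kinds of periodic extension.

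  Extending $\sigma$ to $k^{alg} = K^{alg}$ shows that $k = K^{alg}$.  It
  follows that $K$ is perfect and that $\sigma$ topologically generates
  $\Gal(K)$.  Extending $\sigma$ to $k(t_1,\ldots,t_m)$ by a cyclic
  permutation of the variables shows that $k$ contains an orbit of size
  $m$, for every $m$.  So $\Gal(K) \cong \hat{\Zz}$.  Finally, if $V$ is a
  geometrically integral affine variety over $K$, the extension $(K(V)
  \otimes_K k, \id \otimes \sigma)$ shows that $V(K) \ne \emptyset$.  Thus
  $K$ is pseudofinite, and Lemma~\ref{models} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec-main}
\subsection{Realizations}
\begin{definition}
  A \emph{realization} of $M \models T$ is an elementary embedding of $M$
  into an ultraproduct $\prod_i \Fr^{q_i}/\mathcal{U}$.  Through
  nonstandard counting, a realization assigns a value $\chi(X) \in
  \hat{\Zz}$ to each definable set $X$ of $M$.  We call $X$
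  \emph{intrinsic} if all realizations assign it the same value.
\end{definition}
Finite sets are intrinsic.  The property is preserved by definable
bijections, by finite disjoint unions, and by removing finitely many
points.  We will show that definable subsets of the first sort are
intrinsic, and deduce the theorem by compactness.

Until \S\ref{sec-uniform}, fix $M = (k,\sigma) \models T$ with infinite
fixed field $K$.  By Lemma~\ref{models}, $K$ is pseudofinite and $k =
K^{alg}$.  Given a realization, each $a \in k$ is represented by a sequence
of elements $a_i \in k_i := \Ff_{q_i}^{alg}$.  We move geometric objects
from $k$ to the $k_i$ by the usual spreading out.

\begin{fact}[{\cite[\S\S 8, 9, 17.7]{ega}}]\label{spread}
  Suppose given finitely many curves over $k$, and finitely many morphisms,
  points, divisors and nonzero rational functions on them and their
  products.  These have models over a finitely generated subring $R
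  \subseteq k$.  One can choose $R$ so that base change along any
  homomorphism from $R$ to an algebraically closed field yields objects of
  the same kinds, and preserves
  \begin{itemize}
  \item degrees of morphisms between curves, and of divisors on curves;
  \item the property that an automorphism has no fixed point, or that a
    point lies outside the support of a divisor;
  \item any prescribed finite set of identities formed using composition,
    pullback along surjective morphisms, products of functions, sums of
    divisors, and $\dv$.
  \end{itemize}
\end{fact}
Since $R$ is a finitely presented ring, sending each generator $a$ to $a_i$
defines a homomorphism $R \to k_i$ for almost all $i$.  We write $X_i$ for
the resulting base change of an object $X$.  Concretely, each coefficient
$a$ of $X$ is replaced by $a_i$.  For each $a \in k$ we have $(\sigma a)_i
= a_i^{q_i}$ for almost all $i$.  Hence, for a given variety or morphism
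$X$ and a given $e$,
\begin{equation}\label{twists}
  (X^\sigma)_i = X_i^{(q_i)} \quad\text{and}\quad (X^{(e)})_i = X_i^{(e)}
  \qquad \text{for almost all } i.
\end{equation}

\subsection{Curves}
\begin{lemma}\label{line}
  The set $K$ is intrinsic.
\end{lemma}
\begin{proof}
  We must determine $q_i$ modulo a given prime power $n$, for almost all
  $i$.  If $n$ is a power of the characteristic, then $q_i \equiv 0$,
  because $K$ is infinite.  Otherwise $k$ contains a primitive $n$th root
  of unity $\zeta$.  If $\sigma(\zeta) = \zeta^r$, then $q_i \equiv r$.
\end{proof}

\begin{proposition}\label{key}
  If $C$ is a curve over $K$, then $C(K)$ is intrinsic.
\end{proposition}
\begin{proof}
  Fix $n \ge 1$.  We begin with some choices that involve only
  $(k,\sigma)$.  Take $o \in C(K)$, and let $Y, \rho, G, E$ be given by
  Lemma~\ref{divide} over $k$.  Pick $y \in Y(k)$ with $\rho(y) = o$.
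  After subtracting from $E$ the divisor of a local equation at $(y,o)$, we
  may assume that $(y,o)$ is outside the support of $E$.

  Let $e$ be the inseparable degree of $\rho$.  Then $\rho = \rho' \circ
  F_e$ for a separable morphism $\rho' : Y^{(e)} \to C$
  \cite[Corollary II.2.12]{silverman}.  By normality, $\deg \rho' = |G|$.
  The twisted action of $G$ on $Y^{(e)}$ is free, and $\rho'$ is invariant
  because $F_e$ is equivariant and surjective.  Now twist by $\sigma^{-1}$,
  which does not change $C$.  We obtain a curve $Z$ with a free $G$-action
  and an invariant morphism $\pi : Z \to C$ of degree $|G|$, such that
  \begin{equation}\label{Z}
    Z^\sigma = Y^{(e)} \text{ as curves with $G$-action}, \qquad
    \pi^\sigma \circ F_e = \rho.
  \end{equation}
  By Lemma~\ref{tsen}, choose a divisor $A$ on $Z$ matching $E$.  We claim
  that in every realization,
  \begin{equation}\label{formula}
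    |G| \cdot \big(\chi(C(K)) - \chi(K) - 1\big) \equiv n \deg A
    \pmod{n|G|}.
  \end{equation}
  Together with Lemma~\ref{line}, this determines $\chi(C(K))$ modulo $n$,
  which is what we need.

  Fix a realization.  Apply Fact~\ref{spread} to all the objects above,
  including the witnesses to the matching and to $nE \sim (\rho \times
  \id)^*\Theta$.  The following holds for almost all $i$; we write $q =
  q_i$.  The curve $C_i$ and the point $o_i$ are defined over $\Ff_q$.
  Also $e$ divides $q$, since $e$ is $1$ or a power of the characteristic
  of the infinite field $K$.  By (\ref{twists}) and (\ref{Z}), $Z_i^{(q)} =
  Y_i^{(e)}$, and so $Z_i^{(q/e)} = Y_i$, as curves with $G$-action.  Thus
  \[ f = F_{q/e} : Z_i \to Y_i \]
  is a $G$-equivariant morphism, and
  \begin{equation}\label{lift}
    \rho_i \circ f = \pi_i^{(q)} \circ F_e \circ F_{q/e} = F_q \circ \pi_i.
  \end{equation}
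  Let $\gamma = (f,\pi_i)$.  Take $z$ with $f(z) = y_i$.  By (\ref{lift}),
  $F_q(\pi_i(z)) = o_i = F_q(o_i)$.  So $\gamma(z) = (y_i,o_i)$, which is
  outside the support of $E_i$.  Lemma~\ref{ninety}, applied over $k_i$,
  now gives
  \begin{equation}\label{degA}
    \deg \gamma^*E_i \equiv \deg A_i = \deg A \pmod{|G|}.
  \end{equation}

  Next consider $\delta = (F_q,\id) : C_i \to C_i \times C_i$.  It meets
  the diagonal exactly at the points of $C_i(\Ff_q)$, and does so
  transversally because $F_q$ has zero differential.  Its two components
  have degrees $q$ and $1$.  So $\deg \delta^*\Theta_i = |C_i(\Ff_q)| - q -
  1$.  By (\ref{lift}), $(\rho_i \times \id) \circ \gamma = \delta \circ
  \pi_i$, and therefore
  \[ n \deg \gamma^*E_i = \deg \pi_i^*\delta^*\Theta_i
     = |G| \cdot \big(|C_i(\Ff_q)| - q - 1\big). \]
  Multiplying (\ref{degA}) by $n$ and passing to the ultralimit yields
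  (\ref{formula}).
\end{proof}

\subsection{Definable subsets of the line}\label{sec-line}
\begin{lemma}\label{dim-one}
  If $V$ is an affine algebraic set over $K$ of dimension at most $1$, then
  $V(K)$ is intrinsic.
\end{lemma}
\begin{proof}
  We may replace $V$ by the Zariski closure of $V(K)$.  Each irreducible
  component over $k$ then has a dense set of $K$-points.  It is therefore
  Galois stable, and defined over the perfect field $K$.  Each
  one-dimensional component is birational over $K$ to a curve.  So, up to
  finite sets, $V(K)$ is in definable bijection with a finite disjoint
  union of sets covered by Proposition~\ref{key}.
\end{proof}

\begin{lemma}\label{unary}
  Every set $X \subseteq K$ definable in $M$ is intrinsic.
\end{lemma}
\begin{proof}
  By (\ref{flat}) and Fact~\ref{kiefe}, $X$ is a boolean combination of
  sets $\{a : \exists t\, f_j(a,t) = 0\}$, for nonzero $f_1,\ldots,f_s \in
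  K[x,t]$.  Dividing each $f_j$ by the gcd of its coefficients in $K[x]$
  changes $X$ by a finite set.  So we may assume that $f_j(a,t)$ is a
  nonzero polynomial for every $a \in k$.

  For $a \in K$, let $\nu_j(a)$ be the number of roots of $f_j(a,t)$ in
  $K$.  The tuple $(\nu_1(a),\ldots,\nu_s(a))$ takes finitely many values,
  and determines whether $a \in X$.  Polynomial interpolation over $\Qq$
  gives an integer $d > 0$ and finitely many integers $m_\alpha$ with
  \begin{equation}\label{interp}
    d \cdot 1_X(a) = \sum_\alpha m_\alpha\, \nu_1(a)^{\alpha_1} \cdots
    \nu_s(a)^{\alpha_s} \qquad \text{for all } a \in K.
  \end{equation}
  The monomial indexed by $\alpha$ counts the $K$-points above $x = a$ on
  the algebraic set
  \[ V_\alpha = \{(x,(t_{jl})) : f_j(x,t_{jl}) = 0 \text{ for } 1 \le j \le
     s,\ 1 \le l \le \alpha_j\}. \]
  This set has finite fibers over the $x$-line, so $V_\alpha(K)$ is
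  intrinsic by Lemma~\ref{dim-one}.  As the $\nu_j$ are bounded,
  (\ref{interp}) is a first-order statement.  In any realization it
  therefore holds in almost all $\Ff_{q_i}$, where we can sum over $a$.
  This gives
  \[ d \cdot \chi(X) = \sum_\alpha m_\alpha\, \chi(V_\alpha(K)). \]
  Since $\hat{\Zz}$ is torsion-free, $X$ is intrinsic.
\end{proof}

\subsection{Uniform definability}\label{sec-uniform}
\begin{proposition}\label{uniform}
  Let $\phi(x;y)$ be a formula of periodic fields, and let $n \ge 1$.
  There are formulas $\psi_r(y)$, for $r \in \Zz/n\Zz$, such that for all
  $q$ and all $b$ in $\Fr^q$,
  \[ |\phi(\Fr^q;b)| \equiv r \pmod n \iff \Fr^q \models \psi_r(b). \]
\end{proposition}
\begin{proof}
  Suppose first that $x$ is one variable of sort $K_1$.  Let $S$ be the
  space of complete types in $y$ consistent with $T$.  Let $S_r \subseteq
  S$ be the closure of the set of types of tuples $b$, in the various
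  $\Fr^q$, for which $|\phi(\Fr^q;b)| \equiv r$.  The types realized in the
  $\Fr^q$ are dense by the definition of $T$, so the $S_r$ cover $S$.  We
  show that they are pairwise disjoint.  They are then clopen, and hence
  are defined by formulas $\psi_r$ as required.

  Let $\mathfrak{p} \in S_r \cap S_{r'}$ be the type of a tuple $b$ in a
  countable model $M$.  As the language is countable, $\mathfrak{p}$ is the
  limit of a sequence $\tp(b_i)$, with $b_i$ in $\Fr^{q_i}$ and
  $|\phi(\Fr^{q_i};b_i)| \equiv r$.  A nonprincipal ultraproduct of these
  structures is $\aleph_1$-saturated, and the class of $(b_i)$ has type
  $\mathfrak{p}$.  So some realization of $M$ sends $b$ to this class.  In
  that realization $\chi_n(\phi(M;b)) = r$.  In the same way, another
  realization gives $r'$.  But $\phi(M;b)$ is intrinsic, either because it
  is finite or by Lemma~\ref{unary}.  So $r = r'$.

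  Next let $x = (x_1,x')$ be a tuple of variables of sort $K_1$.  By
  induction on its length, there are formulas $\theta_r(x_1,y)$ that count
  the solutions in $x'$ mod $n$.  Then
  \[ |\phi(\Fr^q;b)| \equiv \sum_{r \in \Zz/n\Zz} r \cdot
     |\theta_r(\Fr^q;b)| \pmod n, \]
  and the first case applies to each $\theta_r$.

  Finally, a variable of sort $K_m$ can be replaced by its $m$ coordinates
  in a basis of $K_m/K_1$, with the basis as an extra parameter.  The count
  does not depend on the basis, so an existential quantifier over bases
  removes that parameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  For $M \models T$, define $\chi_n(\phi(M;b))$ to be the $r$ such that $M
  \models \psi_r(b)$, with $\psi_r$ as in Proposition~\ref{uniform}.  We
  need to know that there is exactly one such $r$, that it depends only on
  the set $\phi(M;b)$, that $\chi_n$ is a strong Euler characteristic, and
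  that $\chi_n$ reduces to $\chi_m$ when $m \mid n$.  Using the formulas
  $\psi_r$, each of these assertions becomes a scheme of first-order
  sentences.  These sentences hold in every $\Fr^q$, where $\chi_n$ is
  counting mod $n$, so they belong to $T$.

  The $\chi_n$ thus form a $\hat{\Zz}$-valued strong Euler characteristic.
  The first two properties hold by construction, and the third by
  \L o\'s's theorem.  The last sentence of the theorem is Lemma~\ref{ec}.
\end{proof}

\section{Further results}
\subsection{Pseudofinite fields}
\begin{proof}[Proof of Theorem~\ref{thm-fields}]
  In both parts, the given field $K$ is the first sort of a model $M$ of
  $T$.  For an ultraproduct of fields $\Ff_{q_i}$, take the corresponding
  ultraproduct of the $\Fr^{q_i}$.  For an arbitrary pseudofinite field,
  choose a topological generator of $\Gal(K)$ and use Lemma~\ref{models}.
  The Euler characteristic of Theorem~\ref{thm-main} restricts to a strong
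  Euler characteristic on $K$, which in the first case is nonstandard
  counting.

  Fix a ring formula $\phi(x;y)$ and a residue $r$ mod $n$.  By
  (\ref{flat}),
  \[ \{b : \chi_n(\phi(K;b)) = r\} = \psi_r^\flat(K;c) \]
  for some $m$ and some $m$-code $c$.  Now let $c'$ range over all
  $m$-codes in $K$.  Again by (\ref{flat}), the set $\psi_r^\flat(K;c')$
  depends only on the $K$-isomorphism type of the extension and
  automorphism coded by $c'$.  There are at most $m$ such types, because
  $K$ has only one extension of degree $m$.  So $\psi_r^\flat(K;c)$ belongs
  to a finite $0$-definable family of sets, and its canonical parameter
  lies in $\acl^{eq}(\emptyset)$.
\end{proof}

\subsection{Elimination of parity quantifiers}
\begin{corollary}[{\cite[Theorem 1.5(1)]{johnson}}]
  Enlarge the language of periodic fields by the quantifiers ``the number
  of $x$ such that \ldots\ is $r$ mod $n$.''  Each formula of the enlarged
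  language is equivalent, in all the $\Fr^q$ at once, to a first-order
  formula.
\end{corollary}
\begin{proof}
  Remove the new quantifiers one at a time, starting from the innermost, by
  Proposition~\ref{uniform}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ax} J.~Ax.  The elementary theory of finite fields.  \emph{Ann. of
  Math.} 88 (1968), 239--271.

\bibitem{deopurkar} A.~Deopurkar.  Torsors and gerbes.  arXiv:2305.15412.

\bibitem{ggj} D.~Goldstein, R.~M. Guralnick, and D.~Joyner.  A question
  about $\mathrm{Pic}(X)$ as a $G$-module.  arXiv:math/0407036.

\bibitem{ega} A.~Grothendieck.  \'El\'ements de g\'eom\'etrie alg\'ebrique
  IV, parts 3 and 4.  \emph{Publ. Math. IH\'ES} 28 (1966) and 32 (1967).

\bibitem{hrushovski} E.~Hrushovski.  Pseudo-finite fields and related
  structures.  In \emph{Model Theory and Applications}, Quad. Mat. 11,
  2002.

\bibitem{johnson} W.~Johnson.  Counting mod $n$ in pseudofinite fields.
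  arXiv:1912.07223, 2019.

\bibitem{kiefe} C.~Kiefe.  Sets definable over finite fields: their
  zeta-functions.  \emph{Trans. Amer. Math. Soc.} 223 (1976), 45--59.

\bibitem{krajicek} J.~Kraj\'i\v{c}ek.  Uniform families of polynomial
  equations over a finite field and structures admitting an Euler
  characteristic of definable sets.  \emph{Proc. London Math. Soc.} 81
  (2000), 257--284.

\bibitem{ks} J.~Kraj\'i\v{c}ek and T.~Scanlon.  Combinatorics with
  definable sets: Euler characteristics and Grothendieck rings.
  \emph{Bull. Symbolic Logic} 6 (2000), 311--330.

\bibitem{milne} J.~S. Milne.  Jacobian varieties.  In \emph{Arithmetic
  Geometry}, Springer, 1986, 167--212.

\bibitem{mumford} D.~Mumford.  \emph{Abelian Varieties}.  Oxford University
  Press, 1970.

\bibitem{serre-lf} J.-P. Serre.  \emph{Local Fields}.  Springer, 1979.

\bibitem{serre-nx} J.-P. Serre.  \emph{Lectures on $N_X(p)$}.  CRC Press,
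  2012.

\bibitem{silverman} J.~H. Silverman.  \emph{The Arithmetic of Elliptic
  Curves}.  Springer, 1986.

\end{thebibliography}

\end{document}
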